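\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U_n}
\newcommand{\Sc}{\mathcal S}
\newcommand{\pc}{\boldsymbol\lambda}
\newcommand{\cK}{c_{\mathbb K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The projection constants for the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the projection constant of the real or complex Schatten class $\Sc_p(n)$ for every $p\neq2$ and all sufficiently large $n$. For $p<2$ it is exactly that of the trace class, $n\int_{\U}|\tr U|\,dU$. For $p>2$ it equals
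$\pc(\ell_2^n)^2\max_{k\le n}k^{1/p}/\pc(\ell_2^k)$.
This determines $\lim_n\pc(\Sc_p(n))/n$ for all $p$; the limit has infinitely many phase transitions, which accumulate at $p=2$. For large $n$ the two formulas fail precisely in a small window around $p=2$. We find the sharp asymptotics of its endpoints, and inside it we obtain the projection constant up to an additive error $o(1)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite dimensional subspace of a Banach space $Y$ over $\K\in\{\mathbb R,\mathbb C\}$. The least norm of a projection from $Y$ onto $X$ is denoted by $\pc(X,Y)$, and the (absolute) projection constant of $X$ is
\[
\pc(X)=\sup_Y\pc(X,Y),
\]
where $Y$ runs through all Banach spaces containing $X$ isometrically.

We begin with the known values that matter here. Throughout,
\[
d=\dim_{\mathbb R}\K,\qquad \gamma=\frac d2,\qquad
\mu_k=\frac{\Gamma(\gamma k+\frac12)}{\Gamma(\gamma k)},\qquad \cK=\frac{\mu_1}{\sqrt\gamma},
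\]
so that $c_{\mathbb R}=\sqrt{2/\pi}$ and $c_{\mathbb C}=\sqrt\pi/2$. The formula of Gr\"unbaum \cite{Gr} and Rutovitz \cite{Ru} reads
\begin{equation}\label{hilbert}
\pc(\ell_2^k)=\frac{k\mu_1}{\mu_k}=\cK\sqrt k\,\big(1+O(1/k)\big).
\end{equation}
K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST} showed that $\pc(\ell_p^k)$ has the same leading term for $1\le p\le2$.

The non-commutative counterpart of $\ell_p^n$ is the Schatten class $\Sc_p(n)$, the space of $n\times n$ matrices over $\K$ normed by the $\ell_p$-norm $\|\cdot\|_p$ of the singular values. The case $p=2$ is covered by \eqref{hilbert}, and Gordon and Lewis \cite{GL} proved that $\pc(\Sc_\infty(n))=\pc(\ell_2^n)^2$. Let $\U$ be the orthogonal or unitary group, according to the field, with its Haar probability measure. Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} proved, for complex scalars, that
\begin{equation}\label{trace}
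\pc(\Sc_1(n))=n\int_{\U}|\tr U|\,dU,\qquad \lim_{n\to\infty}\frac{\pc(\Sc_1(n))}n=\cK .
\end{equation}

The work closest to ours is the recent paper of Defant and Masty{\l}o \cite{DM}. They establish \eqref{trace} over both fields, and show that
\[
\pc(\Sc_p(n))=\cK n+O(\sqrt n)\quad\text{uniformly for }1\le p\le2 .
\]
They also prove that $\cK n$ is an asymptotic upper bound for all unitarily invariant norms, and give criteria for it to be attained. To our knowledge, no exact formula was available for any $p\notin\{1,2,\infty\}$, and for $2<p<\infty$ the leading constant was unknown.

Our aim is to settle both questions. We prove that, for $n$ larger than an absolute constant,
\begin{align*}
\pc(\Sc_p(n))&=n\int_{\U}|\tr U|\,dU &&\text{if}\quad 1\le p\le p_n^-=2-\frac{1+o(1)}{dn\log n},\\
\pc(\Sc_p(n))&=\pc(\ell_2^n)^2\max_{1\le k\le n}\frac{k^{1/p}}{\pc(\ell_2^k)}&&\text{if}\quad p\ge p_n^+=2+\frac{1+o(1)}{dn\log 4},
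\end{align*}
and that neither range can be extended towards $2$. The optimal $k$ passes through all positive integers as $p$ decreases to $2$. For instance, over $\mathbb C$,
\[
\lim_{n\to\infty}\frac{\pc(\Sc_p(n))}n=
\begin{cases}
\pi/4,& p\ge \frac{\log 2}{\log(4/3)}\approx2.409,\\[1mm]
\frac{3\pi}{16}\,2^{1/p},& 2.224\approx\frac{\log(3/2)}{\log(6/5)}\le p\le\frac{\log2}{\log(4/3)},
\end{cases}
\]
and so on. For $p_n^-<p<p_n^+$ we have no closed formula, but we determine $\pc(\Sc_p(n))$ up to an additive $o(1)$.

Let us describe the method. As in \cite{GL,DM}, we start from the relation between projection constants and $1$-summing norms. It turns $\pc(\Sc_p(n))/n^2$ into the value of a game with payoff
\[
F(A,B)=\int_{\U}\int_{\U}|\tr(AUBV)|\,dU\,dV .
\]
The task is to find saddle points, and this needs two new results. The first says that, for large $n$, the average $\int|\tr(AU)|\,dU$ is Schur convex in the squared singular values of $A$, with an asymptotically exact modulus. The effect has relative size $1/n$, so normal approximation alone does not detect it. We gain the missing factor from differential equations which express that every row of $U$ has length one. The second result says that, among ellipsoids whose semiaxes have a given $\ell_q$-norm, $1<q<2$, only Euclidean balls of subspaces can have maximal mean width.

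Both are proved in Section~\ref{sec:haar}. Section~\ref{sec:proj} contains the main Theorem~\ref{main} and, in Theorem~\ref{window}, the analysis of the window.

\section{Haar averages and their extremal matrices}\label{sec:haar}

\subsection{Haar averages}
The letters $C,c$ denote positive absolute constants which may change from line to line. We put
\[
\eta=\eta_n=\frac1{4dn}=\frac1{8\gamma n}.
\]
Let $\Sigma_n$ be the simplex of probability vectors in $\mathbb R^n$, and $\alpha(x)=\sum_ix_i^2$. For a matrix $M\neq0$, let $x(M)\in\Sigma_n$ be the vector of squared singular values of $M/\|M\|_2$, and write $\alpha(M)=\alpha(x(M))=\|M\|_4^4/\|M\|_2^4$. The projection onto the first $k$ coordinates is $P_k$. With $F$ as in the introduction, we have
\[
F(A,B)=\int_{\U}\Phi(BVA)\,dV,\qquad\text{where}\quad \Phi(M)=\int_{\U}|\tr(MU)|\,dU .
\]
Both $\Phi$ and $F$ depend only on the singular values of their arguments, and $F(I,M)=F(M,I)=\Phi(M)$.

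Let $\xi_1,\dots,\xi_n$ be independent Gamma variables of shape $\gamma$ and scale one, let $\Xi=\sum\xi_j$, and let $v$ be uniform on the unit sphere of $\K^n$. The vector $(\xi_j/\Xi)_j$ is independent of $\Xi$ and distributed as $(|v_j|^2)_j$. Also $\E(\xi_1+\dots+\xi_k)^{1/2}=\mu_k$. Hence, if $b_j$ are the singular values of $B$,
\begin{equation}\label{rankone}
\Phi(P_1)=\frac{\mu_1}{\mu_n},\qquad
F(P_1,B)=\Phi(P_1)\,\E|Bv|=\frac{\mu_1}{\mu_n^2}\,\E\Big(\sum_jb_j^2\xi_j\Big)^{1/2}.
\end{equation}

We write $(\cdot,\cdot)$ for the real part of the standard inner product of vectors or matrices. For a Haar distributed $U$ put
\[
W_M=\sqrt{dn}\,(M,U),\qquad \varphi(M)=\E e^{iW_M},\qquad
\Psi(M)=\frac{\sqrt n}{\cK}\Phi(M)=\sqrt{\frac\pi2}\,\E|W_M| .
\]
In the complex case the last equality uses the rotation invariance of $\tr(MU)$. Since $|w|=\frac2\pi\int_0^\infty(1-\cos tw)t^{-2}dt$ and $W_M$ is symmetric,
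\begin{equation}\label{fourier}
\Psi(M)=\sqrt{\frac2\pi}\int_0^\infty\frac{1-\varphi(tM)}{t^2}\,dt .
\end{equation}
Finally, let $\psi(x)=\Psi(\diag(\sqrt{x_1},\dots,\sqrt{x_n}))$. By \eqref{rankone}, Jensen's inequality and Stirling's formula,
\begin{equation}\label{vertex}
1\le\psi(e_1)=\frac{\sqrt{\gamma n}}{\mu_n}=1+\eta+O(n^{-2}).
\end{equation}

\subsection{Smooth Gaussian approximation}
Meckes \cite{Me} proved that, for $\|M\|_2=1$, the total variation distance between $W_M$ and a standard real Gaussian variable is at most $C/n$. Therefore
\begin{equation}\label{meckes}
\big|\varphi(M)-e^{-\|M\|_2^2/2}\big|\le C/n\quad\text{for all }M .
\end{equation}
We need an approximation of derivatives as well. It rests on a decay estimate which is uniform in the dimension.

\begin{lemma}\label{decay}
For all large $n$ and all $M$ we have $|\varphi(M)|\le C(1+\|M\|_2)^{-24}$.
\end{lemma}

\begin{proof}
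Let $\|M\|_2=1$ and $t\ge1$; we estimate $\varphi(tM)$. By the Schur--Horn theorem, $VMM^*V^*$ has constant diagonal for some $V\in\U$. So we may assume that all rows $a_1,\dots,a_n$ of $M$ have length $n^{-1/2}$. Let $u_1,\dots,u_n$ be the rows of $U$, let $N=\lfloor n/2\rfloor$, and put
\[
y_l=n\,\big|(a_{2l-1},u_{2l-1})+(a_{2l},u_{2l})\big|,\qquad 1\le l\le N .
\]
Rotating the pairs $(u_{2l-1},u_{2l})$ by independent uniform angles does not change the law of $U$. Averaging $e^{itW_M}$ over these angles gives a number of modulus $\prod_l|J_0(s_l)|$, where $J_0$ is the Bessel function and $s_l\ge ty_l/\sqrt n$. We have $|J_0(s)|\le(1+cs^2)^{-1/8}$, because $J_0(s)=1-s^2/4+O(s^4)$ near zero, $|J_0(s)|<1$ for $s\ne0$, and $J_0(s)=O(s^{-1/2})$ at infinity.

Take $L=96$. Then
\[
\prod_{l\le N}\Big(1+\frac{ct^2y_l^2}n\Big)\ge\Big(\frac{ct^2}n\Big)^L\sum_{|S|=L}\prod_{l\in S}y_l^2 ,
\]
and the sum has at least $cn^L$ terms. The convexity of $s\mapsto s^{-1/8}$ yields
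\[
|\varphi(tM)|\le Ct^{-24}\max_{|S|=L}\E\prod_{l\in S}y_l^{-1/4}.
\]
It remains to bound the expectation. After reordering the rows, $S=\{1,\dots,L\}$.

Let $\zeta_l$ be the length of the projection of the unit vector $\sqrt n\,a_{2l}$ onto the orthogonal complement of $u_1,\dots,u_{2l-1}$ in $\K^n$. Given these rows, $u_{2l}$ is uniform on the sphere of that complement. So, conditionally, $y_l/\zeta_l=|b+\sqrt n\,z|$, where $b$ is a constant and $z$ is a real coordinate of a uniform point on that sphere. The density of $\sqrt n\,z$ is at most $C$, and hence the conditional expectation of $(y_l/\zeta_l)^{-1/2}$ is at most $C$. Successive conditioning gives $\E\prod_{l\le L}(y_l/\zeta_l)^{-1/2}\le C$.

Moreover, $\zeta_l^2$ has the Beta distribution with parameters $\gamma(n-2l+1)$ and $\gamma(2l-1)$. Thus $\E\zeta_l^{-L/2}\to1$ as $n\to\infty$, and $\E\prod_{l\le L}\zeta_l^{-1/2}\le C$ by H\"older's inequality. The Cauchy--Schwarz inequality completes the proof.
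\end{proof}

\begin{proposition}\label{smooth}
For all large $n$, the function $\Psi$ is of class $C^6$ away from the origin, and \eqref{fourier} may be differentiated six times under the integral sign. On $\{\frac12\le\|M\|_2\le2\}$, all partial derivatives of order $0\le k\le6$ of $\Psi(M)-\|M\|_2$ are bounded by $Cn^{-1/4}$.
\end{proposition}

\begin{proof}
Let $h(M)=\varphi(M)-e^{-\|M\|_2^2/2}$. By \eqref{meckes} and Lemma~\ref{decay},
\[
|h(M)|\le Cn^{-1/2}(1+\|M\|_2)^{-12}.
\]
Let $X$ be a matrix with rows $a_l$ and $\|X\|_2=1$. The rows of $U$ may be multiplied by independent signs, so the inequalities of Khintchine and Minkowski give
\[
\|W_X\|_{L_{12}}^2\le Cn\sum_l\|(a_l,u_l)\|_{L_{12}}^2\le C .
\]
Thus $f(s)=h(M+sX)$ satisfies $|f|\le2$ and $|f^{(12)}|\le C$. The Landau--Kolmogorov inequality on $[0,1]$,
\[
\|f^{(k)}\|_\infty\le C\|f\|_\infty^{1-k/12}\max\big\{\|f\|_\infty,\|f^{(12)}\|_\infty\big\}^{k/12},
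\]
shows that $|f^{(k)}(0)|\le C\|f\|_\infty^{1/2}$ for $k\le6$. By polarization,
\[
\|D^kh(M)\|\le Cn^{-1/4}(1+\|M\|_2)^{-6},\qquad 0\le k\le6 .
\]
Now \eqref{fourier} and its Gaussian analogue give
\[
\Psi(M)-\|M\|_2=-\sqrt{2/\pi}\int_0^\infty h(tM)\,t^{-2}\,dt .
\]
The $k$-th derivative of the integrand is $t^{k-2}D^kh(tM)$. On the given annulus its norm is at most $Cn^{-1/4}(1+t)^{-2}$; for $k=0,1$ and $t\le1$ we use here that $h(0)=0$ and $Dh(0)=0$. Dominated convergence and homogeneity give all the assertions.
\end{proof}

\subsection{Schur convexity}
The following theorem is our main tool. The differential equations in its proof are those of the Bessel function of matrix argument; see Muirhead \cite{Mu}. We derive the form that we need.

\begin{theorem}\label{schur}
There are numbers $\delta_n=O(n^{-1/4})$ such that, for all large $n$, whenever $x\in\Sigma_n$ majorizes $y\in\Sigma_n$,
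\[
(1-\delta_n)\,\eta\,\big(\alpha(x)-\alpha(y)\big)\le\psi(x)-\psi(y)\le(1+\delta_n)\,\eta\,\big(\alpha(x)-\alpha(y)\big).
\]
In particular, uniformly on $\Sigma_n$,
\begin{equation}\label{expansion}
\psi(x)=1+\eta\,\alpha(x)+o(1/n).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Delta_i$ be the Laplacian in the $dn$ real variables of the $i$-th row of $M$. The rows of $U$ are unit vectors, so $\Delta_i\varphi=-dn\varphi$. By \eqref{fourier}, $\Delta_i\Psi$ does not depend on $i$.

Let $x\in\Sigma_n$ have positive and distinct coordinates, and let $M=\diag(\sqrt{x_i})$. We denote partial derivatives of $\psi$ by subscripts, and put
\[
w_{il}=\frac{\psi_i-\psi_l}{x_i-x_l}.
\]
The entry $(i,i)$ contributes $4(x_i\psi_{ii}+\gamma\psi_i)$ to $\Delta_i\Psi(M)$. Placing a scalar of modulus $s$ in position $(i,l)$, $l\neq i$, replaces $x_i,x_l$ by two numbers with sum $x_i+x_l+s^2$ and product $x_ix_l$. Up to $O(s^4)$ these are $x_i+s^2x_i/(x_i-x_l)$ and $x_l-s^2x_l/(x_i-x_l)$. So this entry contributes
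\[
2d\,\frac{x_i\psi_i-x_l\psi_l}{x_i-x_l}=4\gamma(\psi_i+x_lw_{il}).
\]
Hence $x_i\psi_{ii}+\gamma n\psi_i+\gamma\sum_{l\ne i}x_lw_{il}$ is independent of $i$. Subtracting the expressions for $i$ and $j$ and dividing by $x_i-x_j$, we get
\begin{equation}\label{key}
\gamma(n-1)\,w_{ij}=-\frac{x_i\psi_{ii}-x_j\psi_{jj}}{x_i-x_j}-\gamma\sum_{l\ne i,j}x_l\,\frac{w_{il}-w_{jl}}{x_i-x_j}.
\end{equation}

We claim that the right side is $\frac14+O(n^{-1/4})$, uniformly in $x,i,j$. Fix a smooth function $\chi$ supported in $(\frac14,4)$ and equal to $1$ near $1$. For $m\in\mathbb R^n$ let
\[
R(m)=\chi(|m|^2)\big(\Psi(\diag m)-|m|\big),\qquad\text{and put}\quad \rho(x)=R(\sqrt{x_1},\dots,\sqrt{x_n}).
\]
The function $R$ is symmetric and even in each variable. By Proposition~\ref{smooth}, its partial derivatives of order at most six are $O(n^{-1/4})$ on $\mathbb R^n$. If $f$ is even in each variable, then so is
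\[
\frac{\partial_if(m)}{2m_i}=\frac12\int_0^1(\partial_i^2f)(m_1,\dots,sm_i,\dots,m_n)\,ds .
\]
Using this up to three times, we see that the partial derivatives of $\rho$ of order at most three are $O(n^{-1/4})$ on $(0,\infty)^n$.

Near $\Sigma_n$ we have $\psi(x)=(\sum x_l)^{1/2}+\rho(x)$. The first summand contributes nothing to the $w_{il}$, and it contributes $\frac14$ to the right side of \eqref{key}. To treat $\rho$, let $x^{ij}$ be $x$ with the coordinates $i$ and $j$ exchanged. For every $C^1$ function $f$,
\begin{equation}\label{swap}
\frac{f(x)-f(x^{ij})}{x_i-x_j}=\int_0^1(\partial_if-\partial_jf)\big(sx+(1-s)x^{ij}\big)\,ds .
\end{equation}
Taking $f=\rho_i$, we find that each $w_{ij}$ extends across $x_i=x_j$, with first derivatives $O(n^{-1/4})$. Taking next $f=w_{il}$ and $f=x_i\rho_{ii}$, we obtain
\[
\frac{w_{il}-w_{jl}}{x_i-x_j}=O(n^{-1/4}),\qquad\frac{x_i\rho_{ii}-x_j\rho_{jj}}{x_i-x_j}=O(n^{-1/4}).
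\]
As $\sum_lx_l=1$, the claim follows.

We conclude that $w_{ij}=2\eta\,(1+O(n^{-1/4}))$. The corresponding quotient for $\alpha$ equals $2$. By the Schur--Ostrowski criterion and continuity, $\psi-(1-\delta_n)\eta\alpha$ is Schur convex and $\psi-(1+\delta_n)\eta\alpha$ is Schur concave on $\Sigma_n$, with $\delta_n=Cn^{-1/4}$. This is the first assertion. Comparing $x$ with $e_1$ and using \eqref{vertex} gives \eqref{expansion}.
\end{proof}

\subsection{Two-sided averages}
The comparison with rank one matrices passes from $\Phi$ to $F$ with no loss in the constant.

\begin{proposition}\label{transfer}
Let $n$ be large and $\varepsilon=(1+\delta_n)\eta$. Then, for all $A,B\ne0$,
\[
F(A,B)\ge F(P_1,B)\,\|A\|_2\,\big(1-\varepsilon(1-\alpha(A))\big).
\]
\end{proposition}

\begin{proof}
Since $\psi(e_1)\ge1$, Theorem~\ref{schur} implies
\begin{equation}\label{onesided}
\Phi(M)\ge\Phi(P_1)\,\|M\|_2\,\big(1-\varepsilon+\varepsilon\alpha(M)\big).
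\end{equation}
We may take $A=\diag(\sqrt{x_i})$ with $x\in\Sigma_n$. Let $v_i$ be the columns of a Haar distributed $V$, and let $t_i=|Bv_i|^2$. The matrix $(BVA)^*BVA$ has diagonal entries $x_it_i$. Therefore
\[
S:=\|BVA\|_2^2=\sum_ix_it_i,\qquad\|BVA\|_4^4\ge\sum_ix_i^2t_i^2 .
\]
Put $g_0=\E\sqrt{t_i}$ and $g=\E\sqrt S$. Concavity gives $g\ge g_0$, and H\"older's inequality gives $g_0\le(\E\, t_i^2S^{-3/2})^{1/4}g^{3/4}$. Integrating \eqref{onesided} with $M=BVA$, we obtain
\[
\frac{F(A,B)}{\Phi(P_1)}\ge(1-\varepsilon)g+\varepsilon\sum_ix_i^2\,\E\,t_i^2S^{-3/2}\ge(1-\varepsilon)g+\varepsilon\alpha(x)\frac{g_0^4}{g^3}.
\]
For $\varepsilon\le\frac14$ the last expression increases in $g\ge g_0$. So we may replace $g$ by $g_0$, and \eqref{rankone} finishes the proof.
\end{proof}

\subsection{Flat maximizers}
We now maximize $F(P_1,\cdot)$ on Schatten balls. For $n=2$ and $\gamma=\frac12$, the next theorem contains the sharp power mean bound of Alzer and Qiu \cite{AQ} for the perimeter of an ellipse. Identity \eqref{epd} below is the classical Euler--Poisson relation for Dirichlet averages \cite{Ca}.

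\begin{theorem}\label{flat}
Let $\frac12<r<1$ and $G(x)=\E(\sum_jx_j\xi_j)^{1/2}$. If $x$ maximizes $G$ on $\{x\in[0,\infty)^n:\sum_jx_j^r=1\}$, then all non-zero coordinates of $x$ are equal.
\end{theorem}

\begin{proof}
Discard the zero coordinates, and suppose that the remaining $N\ge2$ coordinates are not all equal. With $L(t)=\prod_j(1+tx_j)^{-\gamma}$ we have
\[
G(x)=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-L(t)}{t^{3/2}}\,dt .
\]
Put $K(s)=\frac\gamma{2\sqrt\pi}\int_0^\infty L(t)\,t^{-1/2}(1+ts)^{-1}dt$. Differentiation gives, at any point with positive coordinates,
\begin{equation}\label{epd}
G_i=K(x_i),\qquad G_{ii}=(\gamma+1)K'(x_i),\qquad G_{ij}=\gamma\,\frac{G_i-G_j}{x_i-x_j}\quad(i\ne j),
\end{equation}
where the last quotient means $K'(x_i)$ if $x_i=x_j$.

\smallskip
\emph{Step 1: reduction to one variable.}
At the maximizer, the Lagrange condition says that $h(s)=s^{1-r}K(s)$ takes the same value at all the $x_i$. We have
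\[
h(e^\sigma)=\frac\gamma{2\sqrt\pi}\int_{\mathbb R}\frac{e^{(1-r)\sigma+z/2}L(e^z)}{1+e^{\sigma+z}}\,dz ,
\]
and the integrand is log-concave in $(\sigma,z)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $\sigma\mapsto h(e^\sigma)$ is log-concave. It is also positive and real analytic, and it tends to $0$ at $-\infty$. Hence it is constant on no interval. It follows that the $x_i$ take exactly two values $a<b$, and that $h'(a)>0$.

If $x_1=x_2=a$, then by \eqref{epd} the Hessian of the Lagrangian in the tangent direction $e_1-e_2$ equals
\[
2K'(a)+2(1-r)K(a)/a=2a^{r-1}h'(a)>0,
\]
which is impossible at a maximum. So $a$ occurs only once. With $l=N-1$, the function
\[
f(s)=\log G(s,1,\dots,1)-\frac1{2r}\log(s^r+l),\qquad s>0,
\]
therefore has a global maximum at $s_0=a/b<1$.

\smallskip
\emph{Step 2: at each critical point $s$ of $f$, the sign of $f''(s)$ is that of}
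\[
T(s)=\gamma\,(l+s^r)\,\frac{1-s^{1-r}}{1-s}-\Big(r-\frac12\Big).
\]
Here $T(1)$ is defined by continuity. At $(s,1,\dots,1)$, homogeneity gives
\[
sG_1+lG_2=G/2,\qquad sG_{11}+lG_{12}=-G_1/2 .
\]
Put $D=s^r+l$. If $f'(s)=0$, then $G_1/G=s^{r-1}/(2D)$ and $G_2/G=1/(2D)$. Consequently,
\begin{equation}\label{second}
2Ds^{2-r}f''(s)=\frac{sG_{11}}{G_1}+1-r+\Big(r-\frac12\Big)\frac{s^r}D .
\end{equation}
If $s\ne1$, then \eqref{epd} gives $sG_{11}/G_1=-\frac12+\gamma l\,\frac{1-s^{1-r}}{1-s}$, and \eqref{second} equals $lT(s)/D$. The point $s=1$ is critical by symmetry. There $G_{12}=\frac\gamma{\gamma+1}G_{11}$, so $G_{11}/G_1=-\frac{\gamma+1}{2(\gamma N+1)}$, and \eqref{second} equals $\frac{l}{N(\gamma N+1)}T(1)$.

\smallskip
\emph{Step 3: counting zeros.}
The function $(1-s)T(s)$ is a non-trivial linear combination of $1,s^{1-r},s^r,s$. By Rolle's theorem it has at most three positive zeros, counted with multiplicity. So $T$ has at most two. Since $\gamma\ge\frac12$,
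\[
T(0+)=\gamma l-r+\tfrac12>0,\qquad T(\infty)=\gamma-r+\tfrac12>0 .
\]
Moreover, for $0<s<1$,
\[
T(1/s)=\gamma\,(ls^r+1)\,\frac{1-s^{1-r}}{1-s}-\Big(r-\frac12\Big)\le T(s).
\]
By Step 2, $T(1/s_0)\le T(s_0)\le0$. Thus $T$ has a zero in $(0,s_0]$ and a zero in $[1/s_0,\infty)$. Both are simple and there are no others, so $T<0$ on $(s_0,1]$.

By Step 2 again, every critical point of $f$ in $(s_0,1]$, including $1$, is a strict local maximum. Hence the minimum of $f$ over $[s_0,1]$ is not attained in $(s_0,1]$. This contradicts the maximality of $f(s_0)$.
\end{proof}

From now on, $q$ is the exponent conjugate to $p$, and
\[
\theta=\frac12-\frac1p=\frac1q-\frac12 .
\]
We also define $p^{(0)}=\infty$ and
\[
p^{(k)}=\frac{\log(1+1/k)}{\log\big(\pc(\ell_2^{k+1})/\pc(\ell_2^k)\big)},\qquad k\ge1 .
\]

\begin{corollary}\label{bestB}
Let $2<p\le\infty$ and $n\in\mathbb N$.
\begin{itemize}
\item[(i)] We have
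\[
n^2\max_{\|B\|_q\le1}F(P_1,B)=\pc(\ell_2^n)^2\max_{1\le k\le n}\frac{k^{1/p}}{\pc(\ell_2^k)} .
\]
For $p<\infty$, the maximizers are exactly the matrices with the singular values of $k^{-1/q}P_k$ for an optimal $k$.
\item[(ii)] The numbers $p^{(k)}$ decrease strictly to $2$, and $\frac12-\frac1{p^{(k)}}\sim\frac1{4dk}$. The quantity $k^{1/p}/\pc(\ell_2^k)$ increases strictly from $k$ to $k+1$ if and only if $p<p^{(k)}$. Its maximum over $\mathbb N$ is attained at $k$ if and only if $p^{(k)}\le p\le p^{(k-1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{flat} with $r=q/2$ to \eqref{rankone}, and note that
\[
n^2F(P_1,k^{-1/q}P_k)=\frac{n^2\mu_1\mu_k}{\mu_n^2\,k^{1/q}}=\pc(\ell_2^n)^2\frac{k^{1/p}}{\pc(\ell_2^k)} .
\]
The case $p=\infty$ follows by continuity.

For (ii), the integral formula for the digamma function and an integration by parts give
\[
\omega(s):=s\frac{d}{ds}\log\frac{\Gamma(s+\frac12)}{\sqrt s\,\Gamma(s)}
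=s\int_0^\infty\frac{e^{-st}\,dt}{1+e^{-t/2}}-\frac12=\int_0^\infty\frac{e^{-st}\,dt}{8\cosh^2(t/4)} .
\]
So $\omega$ decreases strictly, $0<\omega<\frac12$, and $\omega(s)\sim1/(8s)$ at infinity. The number $\frac12-1/p^{(k)}$ is the slope of $\log(\mu_k/\sqrt k)$, as a function of $\log k$, between $k$ and $k+1$. It therefore lies strictly between $\omega(\gamma(k+1))$ and $\omega(\gamma k)$. All the assertions follow.
\end{proof}

\section{Projection constants}\label{sec:proj}

We can now state the main result.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that for every $n\ge n_0$ there are exponents $p_n^-<2<p_n^+$, with
\[
2-p_n^-\sim\frac1{dn\log n},\qquad p_n^+-2\sim\frac1{dn\log4}\qquad(n\to\infty),
\]
for which the following statements hold.
\begin{itemize}
\item[(i)] If $1\le p\le2$, then
\begin{equation}\label{left}
\pc(\Sc_p(n))\ge n\int_{\U}|\tr U|\,dU,
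\end{equation}
with equality if and only if $p\le p_n^-$.
\item[(ii)] If $2<p\le\infty$, then
\begin{equation}\label{right}
\pc(\Sc_p(n))\le\pc(\ell_2^n)^2\max_{1\le k\le n}\frac{k^{1/p}}{\pc(\ell_2^k)},
\end{equation}
with equality if and only if $p\ge p_n^+$.
\end{itemize}
Moreover,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\pc(\Sc_p(n))}n=
\begin{cases}
\cK,&1\le p\le2,\\[1mm]
\cK^2\,k^{1/p}/\pc(\ell_2^k),&p^{(k)}\le p\le p^{(k-1)},\ k\in\mathbb N .
\end{cases}
\end{equation}
Finally, for every $n\in\mathbb N$, inequality \eqref{right} holds, and $\pc(\Sc_p(n))=\pc(\ell_2^n)^2$ whenever $p\ge p^{(1)}$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}, after two short preparations.

\subsection{A minimax formula}
The following reduction is standard; compare \cite{GL} and \cite[Sections 2--4 and 6]{DM}.

\begin{proposition}\label{minimax}
For all $n$ and $p$,
\begin{equation}\label{game}
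\pc(\Sc_p(n))=n^2\max_\nu\min_{\|A\|_p=1}\int F(A,B)\,d\nu(B),
\end{equation}
where $\nu$ ranges over the probability measures on the unit ball of $\Sc_q(n)$. For every compactly supported probability measure $\sigma\ne\delta_0$ on the matrices,
\begin{equation}\label{upper}
\pc(\Sc_p(n))\le n^2\,\frac{\max_{\|B\|_q\le1}\int F(A,B)\,d\sigma(A)}{\int\|A\|_p\,d\sigma(A)} .
\end{equation}
\end{proposition}

\begin{proof}
Garling and Gordon \cite{GG} showed that $\pc(X)\pi_1(\mathrm{id}_X)=\dim X$ whenever only scalars commute with all the isometries of the finite dimensional space $X$; here $\pi_1$ is the $1$-summing norm. This applies to $X=\Sc_p(n)$, because the isometries $A\mapsto VAU$ span all linear maps on $X$. By Pietsch's domination theorem,
\[
\frac1{\pi_1(\mathrm{id}_X)}=\max_\nu\min_{\|A\|_p=1}\int|\tr(AB)|\,d\nu(B).
\]
Averaging $\nu$ over the maps $B\mapsto UBV$ does not decrease the minimum, and it replaces $|\tr(AB)|$ by $F(A,B)$. This proves \eqref{game}. For an optimal $\nu$ we have $\pc(X)\|A\|_p\le n^2\int F(A,B)\,d\nu(B)$, and integration against $\sigma$ gives \eqref{upper}.
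\end{proof}

\subsection{Schatten norms and entropy}
For $x\in\Sigma_n$ let $H_r(x)=\frac1{1-r}\log\sum_ix_i^r$ be the R\'enyi entropy, with $H_1(x)=-\sum_ix_i\log x_i$. It is non-increasing in $r$, and $H_2=-\log\alpha$. If $\|M\|_2=1$ and $x=x(M)$, then
\begin{equation}\label{renyi}
\|M\|_p=e^{-\theta H_{p/2}(x)},\qquad\|M\|_q=e^{\theta H_{q/2}(x)}.
\end{equation}
The two thresholds come from the two parts of the next lemma. Part (ii) is a variant of the inequality $H_1\ge(1-\alpha)\log4$ from \cite{HT}.

\begin{lemma}\label{entropy}
\begin{itemize}
\item[(i)] For $n\ge3$ and $x\in\Sigma_n$,
\[
\alpha(x)-\frac1n\le\frac{\log n-H_1(x)}{\log n-1}.
\]
\item[(ii)] For $2<p<4$ and $\|A\|_2=1$,
\[
\|A\|_p\le1-\tfrac2p\big(1-2^{1-p/2}\big)\big(1-\alpha(A)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function
\[
\frac{s\log s-s+1}{(s-1)^2}=\int_0^1\frac{1-t}{1+t(s-1)}\,dt
\]
decreases, so on $[0,n]$ it is at least $(\log n-1)/n$. Multiply by $(s-1)^2$, put $s=nx_i$, and sum over $i$.

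(ii) Let $s=p/2-1$, $\kappa=2(1-2^{-s})$, $x=x(A)$, and $f(t)=t-t^{1+s}-\kappa t(1-t)$. It suffices to prove $\sum_if(x_i)\ge0$. Indeed, this says that $\|A\|_p^p\le1-\kappa(1-\alpha(A))$, and $(1-z)^{1/p}\le1-z/p$.

The function $f(t)/t$ is convex and vanishes at $\frac12$ and $1$. So it is non-negative and decreasing on $(0,\frac12]$. This settles the case where all $x_i\le\frac12$. Otherwise, say $x_1=1-t$ with $t<\frac12$. Then $\sum_{i\ge2}f(x_i)\ge f(t)$, and we need $g(t):=f(t)+f(1-t)\ge0$. We have $g(0)=g(\frac12)=g'(\frac12)=0$, and
\[
g''(t)=4\kappa-s(1+s)\big(t^{s-1}+(1-t)^{s-1}\big)
\]
increases on $(0,\frac12]$. Thus $g$ is concave on some $[0,t_0]$ and convex on $[t_0,\frac12]$. It is non-negative on the second interval, and hence also on the first.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}
Unless stated otherwise, $n$ is large.

\begin{proof}[Proof of Theorem~\ref{main}, (i)]
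Every $x\in\Sigma_n$ majorizes $\bar x=(\frac1n,\dots,\frac1n)$. So Theorem~\ref{schur} gives
\begin{equation}\label{khin}
\Phi(A)\ge\Phi(I)\,n^{-1/2}\|A\|_2\ge\Phi(I)\,n^{-1/p}\|A\|_p ,
\end{equation}
and the first inequality is strict unless $A$ is a multiple of an element of $\U$. Taking for $\nu$ in \eqref{game} the point mass at $B_0=n^{-1/q}I$, we obtain \eqref{left}.

We claim that equality holds if and only if
\begin{equation}\label{Cminus}
\Phi(B)\le\Phi(I)\,n^{-1/q}\|B\|_q\quad\text{for all }B .
\end{equation}
Sufficiency follows from \eqref{upper} with $\sigma=\delta_I$. Suppose that \eqref{Cminus} fails for some $B_1$ with $\|B_1\|_q=1$. Then $F(A,B_1)>\Phi(I)/n$ on an open neighbourhood $\mathcal O$ of $n^{-1/p}\U$ in the unit sphere of $\Sc_p(n)$. By \eqref{khin}, $F(A,B_0)\ge\Phi(I)/n$ on the whole sphere, and by compactness there is a positive gap outside $\mathcal O$. So for small $s>0$ the measure $(1-s)\delta_{B_0}+s\delta_{B_1}$ shows that \eqref{left} is strict.

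Since $n^{-1/q}\|B\|_q$ increases with $q$, the exponents satisfying \eqref{Cminus} form a closed initial segment of $[1,2]$. By \eqref{renyi}, condition \eqref{Cminus} reads
\[
\log\frac{\psi(x)}{\psi(\bar x)}\le|\theta|\,\big(\log n-H_{q/2}(x)\big),\qquad x\in\Sigma_n .
\]
By Theorem~\ref{schur}, the left side equals $(1+o(1))\,\eta\,(\alpha(x)-1/n)$, uniformly in $x$. As $H_{q/2}\le H_1$, Lemma~\ref{entropy}~(i) shows that a bound $|\theta|\ge(1+o(1))\eta/\log n$ is sufficient. The choice $x=e_1$ shows that a bound of this form is necessary. So the segment is $[1,p_n^-]$, where $2-p_n^-\sim4\eta/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (ii)]
For every $n$, inequality \eqref{right} follows from \eqref{upper} with $\sigma=\delta_{P_1}$ and Corollary~\ref{bestB}.

Fix $\tau>1/\log4$. If $\theta=\tau\eta$, then $\frac2p(1-2^{1-p/2})\sim\tau\eta\log4$, which exceeds $(1+\delta_n)\eta$ for large $n$. Proposition~\ref{transfer} and Lemma~\ref{entropy}~(ii) then give
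\begin{equation}\label{saddle}
F(A,B)\ge F(P_1,B)\,\|A\|_p\quad\text{for all }A,B .
\end{equation}
Since $\|A\|_p$ decreases with $p$, this holds for all $\theta\ge\tau\eta$. Taking for $\nu$ the point mass at a maximizer of $F(P_1,\cdot)$, we get equality in \eqref{right} for all these exponents.

Consider the case $B=I$ of \eqref{saddle}, namely
\begin{equation}\label{Cplus}
\Phi(A)\ge\Phi(P_1)\,\|A\|_p\quad\text{for all }A .
\end{equation}
It holds on an interval $[p_n^+,\infty]$. By \eqref{expansion}, the choice $A=P_2$ forces $1-\eta/2+o(\eta)\ge2^{-\theta}$, that is, $\theta\ge(1+o(1))\eta/\log4$. Together with the preceding paragraph, this gives $p_n^+-2\sim4\eta/\log4$.

Note that $1/\log4<0.8$. If $\theta\ge0.8\,\eta$, then $p\ge p_n^+$ and equality holds in \eqref{right}. It remains to show that, for $0<\theta<0.8\,\eta$, equality is equivalent to \eqref{Cplus}. In this range $p<p^{(n-1)}$ by Corollary~\ref{bestB}, so the maximizers of $F(P_1,\cdot)$ on the unit ball of $\Sc_q(n)$ form the set $n^{-1/q}\U$. If \eqref{Cplus} holds, the point mass at $n^{-1/q}I$ gives equality in \eqref{right}. Conversely, assume equality and let $\nu$ be optimal in \eqref{game}. Testing with $A=P_1$ shows that $\nu$ is carried by $n^{-1/q}\U$. Then $\int F(A,B)\,d\nu(B)=n^{-1/q}\Phi(A)$, and this function is minimal on the unit sphere at $P_1$. This is \eqref{Cplus}.
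\end{proof}

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{main}]
By \eqref{expansion},
\begin{equation}\label{traceasym}
n\Phi(I)=\cK n\,\psi(\bar x)=\cK n+o(1).
\end{equation}
So \eqref{limit} follows from (i), (ii), \eqref{hilbert} and Corollary~\ref{bestB}~(ii).

Now let $n$ be arbitrary and $p\ge p^{(1)}$. The right side of \eqref{right} is then $\pc(\ell_2^n)^2$. On the other hand, $F$ is symmetric, so \eqref{rankone} and the concavity of the square root give
\[
n^2F(A,P_1)\ge n^2\frac{\mu_1^2}{\mu_n^2}\|A\|_2\ge\pc(\ell_2^n)^2\|A\|_p .
\]
The point mass at $P_1$ in \eqref{game} yields the matching lower bound.
\end{proof}

\begin{remark}
Some restriction on the dimension is needed for equality in \eqref{left}. For $\K=\mathbb R$ and $n=2$ one has $\Phi(A)=\frac2\pi\|A\|_\infty$. Then \eqref{khin} holds, with the same cases of strict inequality, while \eqref{Cminus} fails for $p>1$. The argument above gives $\pc(\Sc_p(2))>\pc(\Sc_1(2))$ for all $1<p\le2$. We have not computed a numerical value for $n_0$.
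\end{remark}

\subsection{The critical window}
We finish with the exponents for which Theorem~\ref{main} gives only a strict inequality. For $\tau\ge0$ put
\[
\Lambda(\tau)=\sup_{u\ge1}\,\inf_{j\in\mathbb N}f_j(u),\qquad f_j(u)=\frac{2-u}j+\tau\log(ju).
\]

\begin{theorem}\label{window}
\begin{itemize}
\item[(i)] Uniformly for $1\le p\le2$, we have $\pc(\Sc_p(n))=\cK n+o(1)$.
\item[(ii)] If $\frac12-\frac1p=\frac\tau{4dn}$, then, uniformly for $\tau$ in bounded subsets of $[0,\infty)$,
\[
\pc(\Sc_p(n))=\cK\Big(n+\frac{\Lambda(\tau)-\tau\log n}{4d}\Big)+o(1).
\]
\end{itemize}
\end{theorem}

The proof of (ii) requires a second order expansion of $F$.

\begin{lemma}\label{Fexp}
Let $\|A\|_2=\|B\|_2=1$ and $u=n\alpha(B)$. For each fixed $u_0$, uniformly for $u\le u_0$,
\begin{equation}\label{Fsmall}
\frac n{\cK}F(A,B)=1+\eta\,\alpha(A)(2-u)+o(1/n).
\end{equation}
If $n$ is large, $u\ge2$ and $\alpha(A)\ge2/n$, then
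\begin{equation}\label{Flarge}
\frac n{\cK}F(A,B)\le\exp\big(2\eta-c\,\alpha(A)^2u/n\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $A=\diag(\sqrt{x_i})$ and $B=\diag(\sqrt{y_l})$, and write $\alpha=\alpha(A)$, $\beta=\alpha(B)$. For a Haar distributed $V$ let $Z=n\|BVA\|_2^2=n\sum_{i,l}x_iy_l|v_{li}|^2$. Then $\E Z=1$, and by \eqref{expansion},
\begin{equation}\label{FZ}
\frac n{\cK}F(A,B)=\E\Big[\sqrt Z\,\big(1+\eta\,\alpha(BVA)+o(1/n)\big)\Big].
\end{equation}
The variance of $|v_{li}|^2$ is $\frac{n-1}{n^2(\gamma n+1)}$. All row and column sums of $(|v_{li}|^2)$ equal one. By symmetry, the correlation of $|v_{li}|^2$ and $|v_{l'i'}|^2$ is therefore $(n\delta_{ii'}-1)(n\delta_{ll'}-1)/(n-1)^2$. Hence
\begin{equation}\label{var}
\operatorname{Var}Z=\frac{(n\alpha-1)(u-1)}{(n-1)(\gamma n+1)} .
\end{equation}

Let $Q=nV^*B^2V-I$. Its diagonal entries are distributed as $(n/\Xi)\sum_l(y_l-\frac1n)(\xi_l-\gamma)$, and this variable is independent of $\Xi$. The sum has $L_4$-norm at most $C\sqrt\beta$, while $\|\Xi/n\|_{L_4}\ge\gamma$. So $\|Q_{ii}\|_{L_4}\le C\sqrt\beta$. As $Z-1=\sum_ix_iQ_{ii}$, we get
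\begin{equation}\label{L4}
\|Z-1\|_{L_4}\le C\sqrt\beta .
\end{equation}
Since $\|Q\|_2^2\le n^2\beta$, symmetry gives $\E|Q_{ij}|^2\le2\beta$ for $i\ne j$. Thus $\E\|AQA\|_2^2\le C\beta$.

Suppose that $u\le u_0$. Then $\alpha(BVA)=\|A^2+AQA\|_2^2/Z^2$ is bounded by one and differs from $\alpha$ by a term tending to zero in probability, uniformly in $A$ and $B$. So $\E[\sqrt Z\,\alpha(BVA)]=\alpha+o(1)$. Taylor's formula, \eqref{var} and \eqref{L4} give
\[
\E\sqrt Z=1-\tfrac18\operatorname{Var}Z+O(\E|Z-1|^3)=1-\eta\,\alpha\,(u-1)+o(1/n).
\]
Inserting both facts into \eqref{FZ} proves \eqref{Fsmall}.

Under the assumptions of \eqref{Flarge} we have $\operatorname{Var}Z\ge c\alpha\beta$. By the Cauchy--Schwarz inequality and \eqref{L4},
\[
2\big(1-\E\sqrt Z\big)=\E\frac{(Z-1)^2}{(1+\sqrt Z)^2}\ge\frac{(\operatorname{Var}Z)^2}{\E(Z-1)^2(1+\sqrt Z)^2}\ge c\alpha^2\beta .
\]
Together with \eqref{FZ}, this proves \eqref{Flarge}.
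\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
(i) By Theorem~\ref{main} and \eqref{traceasym}, we only need an upper bound for $p_n^-\le p\le2$, where $|\theta|=o(1/n)$. Let $\sigma$ be the uniform measure on the unit sphere of $\Sc_2(n)$. By \eqref{hilbert},
\[
n^2\int F(A,B)\,d\sigma(A)=\pc(\ell_2^{n^2})\|B\|_2\le\pc(\ell_2^{n^2})\,n^{|\theta|}\|B\|_q .
\]
A standard Gaussian matrix $X$ satisfies $\E\|X\|_4^4\le2n^3+n^2$ and $\E\|X\|_2^4\ge n^4$, so $\int\alpha\,d\sigma\le3/n$. By \eqref{renyi} and Jensen's inequality,
\[
\int\|A\|_p\,d\sigma\ge\int\alpha(A)^{-|\theta|}\,d\sigma\ge(n/3)^{|\theta|}.
\]
Now \eqref{upper} gives $\pc(\Sc_p(n))\le3^{|\theta|}\pc(\ell_2^{n^2})=\cK n+o(1)$.

\smallskip
(ii) Here $\theta=\tau\eta$ and $n^{-\theta}=1-\tau\eta\log n+o(1/n)$. So we must show that
\[
\Lambda_n(\tau):=\frac1\eta\Big(\frac{n^\theta\pc(\Sc_p(n))}{\cK n}-1\Big)\longrightarrow\Lambda(\tau)
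\]
locally uniformly on $[0,\infty)$.

For $\tau>0$ let $J=\lceil1/\tau\rceil$. Then $f_j(u)$ increases in $j\ge J$, and for $j\le J$ it decreases in $u\ge\tau J$. So only $j\le J$ and $u\le\tau J$ matter in the definition of $\Lambda(\tau)$, and $\Lambda$ is continuous on $(0,\infty)$. We have $\Lambda\ge0$, as is seen from $u=1$, and $\Lambda(\tau)\le1/j+\tau\log j$ whenever $\tau\le1/j$. Hence $\Lambda$ is continuous at $0$, with $\Lambda(0)=0$. Each $\Lambda_n$ is non-decreasing, because the Banach--Mazur distance between $\Sc_p(n)$ and $\Sc_r(n)$ is at most $n^{|1/p-1/r|}$. Pointwise convergence therefore suffices. For $\tau=0$ it follows from \eqref{hilbert}, so we fix $\tau>0$.

\emph{Lower bound.} We use a theorem of Harremo\"es and Tops{\o}e \cite{HT}: if $x$ is a probability vector with $\frac1{j+1}\le\alpha(x)\le\frac1j$, then $(\alpha(x),H_1(x))$ lies on or above the segment joining $(\frac1j,\log j)$ and $(\frac1{j+1},\log(j+1))$. It implies
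\begin{equation}\label{HT}
(2-u)\alpha(x)+\tau H_1(x)+\tau\log u\ge\inf_jf_j(u).
\end{equation}
The bounds $e^{-z}\le1-z+z^2/2$ for $z\ge0$ and $\sum_ix_i\log^2x_i\le C\log^2n$ give $H_r\ge H_1-C(r-1)\log^2n$ for $r>1$. So $H_{p/2}=H_1+o(1)$ uniformly on $\Sigma_n$.

Fix $u\ge1$ and let $k=\lceil n/u\rceil$. By \eqref{renyi}, \eqref{Fsmall} and \eqref{HT}, uniformly in $A\ne0$,
\[
\frac{n^{1+\theta}}{\cK}\,\frac{F(A,P_k)}{\|A\|_p\|P_k\|_q}\ge1+\eta\inf_jf_j(u)+o(1/n).
\]
Using the point mass at $k^{-1/q}P_k$ in \eqref{game}, and then taking the supremum over $u$, we get $\liminf\Lambda_n(\tau)\ge\Lambda(\tau)$.

\emph{Upper bound.} The functions $f_j$ are concave. By the minimax theorem on $[1,\tau J]$ there is a probability vector $(t_j)_{j\le J}$ with $\sum_jt_jf_j(u)\le\Lambda(\tau)$ on this interval, and hence for all $u\ge1$. Let $\sigma$ give mass $t_j$ to $j^{-1/p}P_j$.

Let $\|B\|_2=1$ and $u=n\alpha(B)$. By \eqref{renyi} we have $\|B\|_q\ge(n/u)^\theta$, and so
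\[
\frac{n^{1+\theta}}{\cK\|B\|_q}\int F(A,B)\,d\sigma(A)\le\sum_{j\le J}t_j\,(ju)^\theta\,\frac n{\cK}F(j^{-1/2}P_j,B).
\]
By \eqref{Flarge} there is $u_0$, depending only on $\tau$, such that the right side is at most $1$ for $u\ge u_0$ and large $n$. For $u\le u_0$, by \eqref{Fsmall}, it equals $1+\eta\sum_jt_jf_j(u)+o(1/n)$. In both cases it is at most $1+\eta\Lambda(\tau)+o(1/n)$. Now \eqref{upper} gives $\limsup\Lambda_n(\tau)\le\Lambda(\tau)$.
\end{proof}

\end{document}
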